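\documentclass[journal,12pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CN}{\mathcal{N}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\br}{\boldsymbol{\rho}}
\newcommand{\low}{\underline{\boldsymbol{\rho}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tight Analysis of Cell Load Coupling by Linear Systems
for LTE Network Planning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Siomina and Yuan proved that one linear system decides whether the
non-linear load-coupling equations of an LTE network have a solution. We
determine, up to an additive constant, how many linear systems are needed to
obtain the solution itself. If no SINR exceeds $\Gamma$, then
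$\ln^*\Gamma+\lceil\log_2\log_2(1/\eps)\rceil$ explicit linear systems give the
load of every cell with relative error at most $\eps$, where $\ln^*$ is the
iterated logarithm. The count does not depend on the size of the network, its
topology, or its distance to the feasibility boundary. Conversely, no
deterministic method based on evaluating the load function and its Jacobian can
save more than eight evaluations in the worst case, even if it only has to
decide, with margin $\eps$, whether the network is within capacity. We also find
the exact worst-case quality of the Siomina--Yuan lower bound.
\end{abstract}

\begin{IEEEkeywords}
Cell load coupling, network planning, Newton's method, oracle complexity,
performance bounds
\end{IEEEkeywords}

\section{Introduction}
\label{sec:intro}

In an LTE network, a cell that uses more of its time-frequency resources creates
more interference, and its neighbors then need more resources to carry their own
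traffic. The load-coupling model describes the resulting equilibrium by a
non-linear system $\br=\bs f(\br)$ in the vector of cell loads. A planning tool
has to solve this system for every candidate design, so one would like to
replace it by a few linear systems, with a guarantee that holds for all designs.

The main theorem of Siomina and Yuan \cite[Theorems 8 and 11]{SiYu12} does this
for the question of existence. It states that the non-linear system has a
solution $\br^*$ exactly when one explicit linear system has a non-negative
solution, and that the latter then bounds $\br^*$ from below. The theorem does
not say how far apart the two solutions are. In the example of \cite{SiYu12} the
bound is about half of the true load, and its improvement is left as a research
topic. Consequently, the theorem cannot confirm that a design is within
capacity, that is, that $\br^*\le\one$.

In this paper, we extend the linear characterization from the existence of the
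solution to its value. For $\Gamma\ge2$, let $\ln^*\Gamma$ be the number of
times the natural logarithm must be applied to $\Gamma$ to reach a value of at
most one. For $0<\eps\le1/2$, define
\begin{equation}
\label{eq:count}
k(\Gamma,\eps)=\ln^*\Gamma+\left\lceil\log_2\log_2(1/\eps)\right\rceil .
\end{equation}
Our contributions are the following. First, we pair the linear system of
\cite{SiYu12} with a second one that has the same matrix and bounds $\br^*$ from
above, and we find the best possible ratio between the bounds. Second, we show
that both bounds can be refined at a universal geometric rate without changing
the matrix. Third, and this is the main result, we prove that $k(\Gamma,\eps)$
linear systems determine all loads to relative accuracy $\eps$ in every feasible
network whose signal-to-interference-and-noise ratios (SINRs) are at most
$\Gamma$. Fourth, we prove that \eqref{eq:count} is optimal up to an additive
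constant among all deterministic methods that work by linearizing $\bs f$. In
particular, the term $\ln^*\Gamma$ cannot be removed.

Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:model}
sets up the model. Section~\ref{sec:property} establishes the inequalities on
which the analysis rests. The first two contributions are in
Section~\ref{sec:linear}, the third is in Section~\ref{sec:newton}, and the
fourth is in Section~\ref{sec:optimal}. Section~\ref{sec:numerical} evaluates
the guarantees numerically, and Section~\ref{sec:conclusion} concludes the
paper.

\section{Related Works}
\label{sec:related}

The load-coupling model originates in \cite{SiFuFo09,MaKo10}. The analysis in
\cite{SiYu12} is the starting point of our work. Besides the existence theorem,
it proves uniqueness, and it shows that a linearization of $\bs f$ gives an
upper bound on $\br^*$ provided that the linearized system is feasible. It also
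mentions Newton's method as a possible solver, without analyzing it. Ho, Yuan,
and Sun \cite{HoYuSu14} expressed the existence condition as $r(\bs H)<1$, where
$r(\bs H)$ is the spectral radius of the matrix of the linear system.
Cavalcante, Liao, and Sta\'nczak \cite{CaLiSt19} extended this criterion to
general standard interference mappings in the sense of Yates \cite{Ya95}. These
criteria concern existence and do not locate the solution.

The usual way of computing $\br^*$ is the iteration $\br\leftarrow\bs f(\br)$,
whose convergence follows from \cite{Ya95}; see \cite{FeFe12}. Piotrowski and
Cavalcante \cite{PiCa22} proved that the convergence is geometric. However, the
convergence factor is at least $r(\bs H)$ \cite{CaSt18,PiCa22}, so the iteration
becomes arbitrarily slow near the feasibility boundary. Cavalcante, Shen, and
Sta\'nczak \cite{CaShSt16} accelerated it by means of the matrix
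$(\bs I-\bs H)^{-1}$. The mapping in our Theorem~\ref{theo:contraction} is
theirs, and our contribution there is the universal contraction factor.

Monotone convergence of Newton's method for convex or concave systems is
classical \cite[Section 13.3]{OrRh70}. For power control with concave
interference functions, Boche and Schubert \cite{BoSc08} established global and
superlinear convergence of an iteration of this type. For monotone polynomial
systems, iteration bounds in terms of the size and the coefficients of the
system are given in \cite{EsKiLu10,StEtYa13}. Thus the iteration in
Section~\ref{sec:newton} is not new. What we add is a starting point that works
whenever a solution exists, and global error bounds that contain no condition
number. We are not aware of an earlier iteration bound for load coupling that is
uniform up to the feasibility boundary.

Our proof of optimality follows the resisting-oracle method of Nemirovsky and
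Yudin \cite{NeYu83}, in which a hidden direction is chosen orthogonal to all
past queries. Lower bounds of order $\log\log(1/\eps)$ for second-order convex
optimization appear in \cite{ArShSh19}, and \cite{JaRy26,YuGa26} give recent
lower bounds for general fixed-point problems and non-linear systems. Those
results do not apply here, since our hard instances must be cellular networks
with non-negative gains and Shannon rates.

\section{The System Model}
\label{sec:model}

We use the model of \cite{SiYu12}. The cells form the set $\CN=\{1,\dots,n\}$.
Cell $i$ serves a non-empty set $\CJ_i$ of pixels, and these sets partition the
set $\CJ$ of all $m$ pixels. Pixel $j$ has demand $d_j>0$. Cell $i$ transmits
with power $P_i>0$ on each of the resource units that it uses, out of $K$ units
of bandwidth $B$. The gain from cell $i$ to pixel $j$ is $g_{ij}\ge0$, and it is
positive if $j\in\CJ_i$. The noise power is $\sigma^2>0$. The SINR of pixel
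$j\in\CJ_i$ and the load function of cell $i$ are
\[
\gamma_j(\br)=\frac{P_ig_{ij}}{\sum_{k\ne i}P_kg_{kj}\rho_k+\sigma^2},
\qquad
f_i(\br)=\sum_{j\in\CJ_i}\frac{d_j}{KB\log_2(1+\gamma_j(\br))}.
\]
The load-coupling system is
\begin{equation}
\label{eq:rho}
\br=\bs f(\br).
\end{equation}
A system of equations is called feasible if it has a non-negative solution.

For $j\in\CJ_i$, define the weight $w_j=d_j\ln(2)/(KB)$, the constant
$c_j=\sigma^2/(P_ig_{ij})$, and the coupling vector $\bs b_j$ with entries
$b_{jk}=P_kg_{kj}/(P_ig_{ij})$ for $k\ne i$ and $b_{ji}=0$. Then
\begin{equation}
\label{eq:compact}
f_i(\br)=\sum_{j\in\CJ_i}w_j\,\phi(u_j(\br)),\qquad
u_j(\br)=\bs b_j^\top\br+c_j=\frac1{\gamma_j(\br)},\qquad
\phi(u)=\frac1{\ln(1+1/u)}.
\end{equation}
Conversely, any choice of $w_j>0$, $c_j>0$, and $\bs b_j\ge\bs0$ with $b_{ji}=0$
comes from a network. The signal-to-noise ratio (SNR) of pixel $j$ is $1/c_j$,
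and it bounds the SINR of the pixel from above.

For numbers $z_j$, $j\in\CJ$, we write $W[z_j]$ for the vector whose $i$th
element is $\sum_{j\in\CJ_i}w_jz_j$. Thus $\bs f(\br)=W[\phi(u_j(\br))]$. Let
$\bs H$ be the matrix whose $i$th row is $\sum_{j\in\CJ_i}w_j\bs b_j^\top$. We
work with three kinds of affine functions,
\begin{align}
\bs h^0(\br)&=\bs H\br+W[\phi(c_j)],\label{eq:h0}\\
\bs h^\infty(\br)&=\bs H\br+W[c_j+\tfrac12],\label{eq:hinf}\\
\bs h^{\bs x}(\br)&=\bs f(\bs x)+\bs f'(\bs x)(\br-\bs x),\label{eq:hx}
\end{align}
where $\bs f'$ is the Jacobian and $\bs x$ is a given load vector. The function
\eqref{eq:h0} is the one in the existence theorem of \cite{SiYu12}.

Inequalities between vectors, strict or not, hold in every element. We use two
standard facts on a non-negative square matrix $\bs A$. If $\bs A\bs x<\bs x$
for some $\bs x\ge\bs0$, then $r(\bs A)<1$. If $r(\bs A)<1$, then
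$(\bs I-\bs A)^{-1}=\sum_{k\ge0}\bs A^k$ is non-negative. Hence, for
$\bs q>\bs0$, the system $\br=\bs A\br+\bs q$ is feasible if and only if
$r(\bs A)<1$, and its solution is then unique and positive.

\section{Fundamental Properties}
\label{sec:property}

All non-linearity in \eqref{eq:compact} lies in the scalar function $\phi$. For
$u>0$, define
\[
\psi(u)=\phi(u)-u,\qquad p(u)=\phi(u)-u\phi'(u),\qquad \omega(u)=-\phi''(u).
\]
The number $p(u)$ is the intercept of the tangent to $\phi$ at $u$. The value
$\phi(u)$ is the logarithmic mean of $u$ and $1+u$, and we use the classical
integral representation of this mean. The concavity of $\phi$ and the limit
$1/2$ of $\psi$ already appear in \cite{SiYu12}.

\begin{lemma}
\label{theo:phi}
The following statements hold on $(0,\infty)$.
\begin{enumerate}
\item[(a)] $\phi'\ge1$, the function $\omega$ is positive and decreasing, and
$\omega(2)\ge1/108$.
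\item[(b)] $p$ increases from $0$ to $1/2$, the function $\psi$ is increasing,
and $p\le\psi\le1/2$.
\item[(c)] $1/p(u)\le2+\ln(1+1/u)$, and $1/p(v)-1/p(u)\le\ln(u/v)$ for $v\le u$.
\item[(d)] $\phi(\lambda u)\le\lambda\phi(u)$ and
$\psi(\lambda u)\le\lambda^{1/4}\psi(u)$ for $\lambda\ge1$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $L=\ln(1+1/u)$. Direct integration gives
$\phi(u)=\int_0^1u^a(1+u)^{1-a}\,da$. Differentiating under the integral sign,
we get
\[
\phi'(u)=\int_0^1\frac{u+a}{u^{1-a}(1+u)^a}\,da,\qquad
\omega(u)=\int_0^1\frac{a(1-a)}{u^{2-a}(1+u)^{1+a}}\,da,
\]
and
\[
p(u)=Q(L),\qquad\text{where}\quad Q(L)=\int_0^1(1-a)e^{-aL}\,da .
\]
By the weighted inequality of arithmetic and geometric means,
$u^{1-a}(1+u)^a\le u+a$ and $u^a(1+u)^{1-a}\le u+1-a$. These give $\phi'\ge1$
and $\psi\le1/2$. The integrand of $\omega$ is positive and decreasing in $u$,
and at $u=2$ it is at least $a(1-a)/18$. This proves (a). The function $Q$
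decreases from $Q(0)=1/2$ to $0$. Moreover, $\psi'=\phi'-1\ge0$ and
$\psi-p=u\psi'\ge0$. This proves (b).

For (c), write $Q(L)^2=\int_0^2\chi(a)e^{-aL}\,da$, where $\chi\ge0$ is the
convolution of the function $1-a$ on $[0,1]$ with itself. For $0\le a\le1$, we
have $\chi(a)=a-a^2+a^3/6\ge a(1-a)$. Therefore
\[
Q(L)^2\ge\int_0^1a(1-a)e^{-aL}\,da=-Q'(L),
\]
which means that $(1/Q)'\le1$. Both claims in (c) follow, since $1/Q(0)=2$ and
$\ln(1+1/v)-\ln(1+1/u)\le\ln(u/v)$.

The first inequality in (d) holds because $(\phi(u)/u)'=-p(u)/u^2<0$. For the
second, it suffices to show that $u\psi'\le\psi/4$, that is, $4p\ge3\psi$. We
have $p=(L-1+e^{-L})/L^2$ and $\psi=1/L-1/(e^L-1)$. Hence
\[
L^2(e^L-1)(4p-3\psi)=(L-4)e^L-4e^{-L}+8-L+3L^2
=\sum_{k\ge3}\frac{k-4-4(-1)^k}{k!}L^k .
\]
The terms with $k\ge8$ are non-negative. The terms with $3\le k\le7$ add up to
\[
L^3\left(\frac12-\frac L6+\frac{L^2}{24}-\frac{L^3}{360}+\frac{L^4}{720}\right)
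=L^3\left(\frac{(L-6)^2}{72}+\frac{L^2\left((L-1)^2+19\right)}{720}\right)\ge0,
\]
which completes the proof.
\end{IEEEproof}

The next lemma is the key to the main result. It measures the error of a tangent
against the intercept of that tangent, rather than against the value of the
function. This is what allows the matrix of a linear system to cancel from the
error estimate. For $\lambda\ge1$, let
\[
G(\lambda)=\min\left\{1+\tfrac12\ln\lambda,\
\frac1{1-(1-1/\lambda)^2}\right\}\ge1 .
\]

\begin{lemma}
\label{theo:tangent}
If $0<v\le u\le\lambda v$, then
$\phi(v)-v\phi'(u)\ge\max\{p(v),\,p(u)/G(\lambda)\}$.
\end{lemma}

\begin{IEEEproof}
Let $E=\phi(v)-v\phi'(u)$. Concavity gives $E\ge\phi(v)-v\phi'(v)=p(v)$. By
Lemma~\ref{theo:phi}(b) and (c),
$p(u)/p(v)\le1+p(u)\ln\lambda\le1+\frac12\ln\lambda$. Hence
$E\ge p(u)/(1+\frac12\ln\lambda)$.

Next, Taylor's formula and the monotonicity of $\omega$ give
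\begin{align*}
p(u)-E&=\phi(u)+\phi'(u)(v-u)-\phi(v)\\
&=(u-v)^2\int_0^1\xi\,\omega\big(v+\xi(u-v)\big)\,d\xi
\ \le\ (u-v)^2\int_0^1\xi\,\omega(\xi u)\,d\xi .
\end{align*}
Because $p'(u)=u\,\omega(u)$ and $p(0^+)=0$, the last integral equals
$p(u)/u^2$. Thus $p(u)-E\le(1-v/u)^2p(u)\le(1-1/\lambda)^2p(u)$, which is the
remaining inequality.
\end{IEEEproof}

We also need the following known comparison principle \cite{Ya95,SiYu12}. The
short proof is included for completeness.

\begin{lemma}
\label{theo:comparison}
System \eqref{eq:rho} has at most one non-negative solution $\br^*$, and this
solution is positive. If $\bs x\ge\bs0$ and $\bs f(\bs x)\le\bs x$, then $\br^*$
exists and $\br^*\le\bs x$.
\end{lemma}

\begin{IEEEproof}
The function $\bs f$ is positive, continuous, and monotone. If
$\bs f(\bs x)\le\bs x$, its iterates starting from $\bs0$ increase and stay
below $\bs x$, so they converge to a solution that is at most $\bs x$. Suppose
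that $\br$ and $\br'$ are solutions and that
$\lambda=\max_i\rho_i/\rho_i'>1$. Since $u_j(\lambda\br')<\lambda u_j(\br')$,
Lemma~\ref{theo:phi} gives
$\br=\bs f(\br)\le\bs f(\lambda\br')<\lambda\bs f(\br')=\lambda\br'$. This
contradicts the definition of $\lambda$. Hence $\br\le\br'$, and equality
follows by symmetry.
\end{IEEEproof}

\section{Solution Existence and Two-Sided Bounding}
\label{sec:linear}

The load function is the sum of a linear part and a bounded part,
\begin{equation}
\label{eq:split}
\bs f(\br)=\bs H\br+W[c_j+\psi(u_j(\br))].
\end{equation}
Replacing $\psi(u_j(\br))$ by its smallest value $\psi(c_j)$ gives $\bs h^0$, and
replacing it by $1/2$ gives $\bs h^\infty$. Denote the solutions of
$\br=\bs h^0(\br)$ and $\br=\bs h^\infty(\br)$ by $\low$ and $\br^1$,
respectively. Let $S=\max_j1/c_j$ be the largest SNR, and define
\[
\kappa(S)=\left(\frac12+\frac1S\right)\ln(1+S).
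\]
The following theorem contains the existence theorem of \cite{SiYu12} and its
spectral form \cite{HoYuSu14}, and adds a sharp quantitative statement.

\begin{theorem}
\label{theo:twosided}
Each of the systems $\br=\bs f(\br)$, $\br=\bs h^0(\br)$, and
$\br=\bs h^\infty(\br)$ is feasible if and only if $r(\bs H)<1$. In that case,
\begin{equation}
\label{eq:sandwich}
\low\le\br^*\le\br^1\le\kappa(S)\,\low .
\end{equation}
For every $S>0$, the constant $\kappa(S)$ is the smallest possible in each of
the inequalities $\br^*\le\kappa(S)\low$ and $\br^1\le\kappa(S)\br^*$. Moreover,
if $\gamma_j(\br^*)\le\Gamma$ for all $j$, then
\begin{equation}
\label{eq:start}
\br^1\le\left(1+\tfrac12\ln(1+\Gamma)\right)\br^* .
\end{equation}
\end{theorem}

\begin{IEEEproof}
The two linear systems are feasible exactly when $r(\bs H)<1$. If $\br^*$
exists, then \eqref{eq:split} gives $\bs H\br^*<\br^*$, so $r(\bs H)<1$.
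Conversely, if $r(\bs H)<1$, then
$\bs f(\br^1)\le\bs h^\infty(\br^1)=\br^1$, and $\br^*$ exists by
Lemma~\ref{theo:comparison}.

Write $u_j^*=u_j(\br^*)\ge c_j$. The vectors $\low$, $\br^*$, and $\br^1$ are
obtained by applying the non-negative matrix $(\bs I-\bs H)^{-1}$ to
\[
W[c_j+\psi(c_j)],\qquad W[c_j+\psi(u_j^*)],\qquad W[c_j+\tfrac12],
\]
respectively. We have $\psi(c_j)\le\psi(u_j^*)\le1/2$. The ratio
$(c+\frac12)/\phi(c)=1+(\frac12-\psi(c))/\phi(c)$ is decreasing in $c$ and
equals $\kappa(S)$ at $c=1/S$. This proves \eqref{eq:sandwich}. By
Lemma~\ref{theo:phi}(b) and (c),
$\psi(u_j^*)\ge p(u_j^*)\ge1/(2+\ln(1+\Gamma))$, which proves \eqref{eq:start}.

For sharpness, take two identical cells, each with one pixel of weight $1$,
constant $c=1/S$, and coupling $b\in(0,1)$ to the other cell. In either cell,
the lower bound, the true load, and the upper bound are $\phi(c)$,
$c+\psi(u^*)$, and $c+\frac12$, each divided by $1-b$. As $b\to1$, we have
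$u^*\to\infty$ and $\psi(u^*)\to1/2$, so the ratio of the true load to the lower
bound tends to $\kappa(S)$. As $b\to0$, we have $u^*\to c$, so the ratio of the
upper bound to the true load tends to $\kappa(S)$.
\end{IEEEproof}

The interval \eqref{eq:sandwich} can be narrowed without a new matrix. For
$r(\bs H)<1$, consider the accelerated mapping of \cite{CaShSt16},
\[
\bs F(\br)=(\bs I-\bs H)^{-1}\big(\bs f(\br)-\bs H\br\big).
\]
It satisfies $\bs F(\br^*)=\br^*$ and $\bs F(\bs0)=\low$. In contrast to
$\bs f$, it contracts at a rate that is the same for all networks.

\begin{theorem}
\label{theo:contraction}
Let $r(\bs H)<1$. If $\bs0\le\bs x\le\lambda\bs y$ and $\lambda\ge1$, then
$\bs F(\bs x)\le\lambda^{1/4}\bs F(\bs y)$. Consequently, for all $k\ge0$,
\[
\bs F^k(\low)\le\br^*\le\kappa(S)^{4^{-k}}\,\bs F^k(\low).
\]
\end{theorem}

\begin{IEEEproof}
We have $u_j(\bs x)\le\lambda u_j(\bs y)$. By Lemma~\ref{theo:phi}(b) and (d),
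$c_j+\psi(u_j(\bs x))\le\lambda^{1/4}(c_j+\psi(u_j(\bs y)))$. The first claim
now follows from \eqref{eq:split}. The second follows by applying the first $k$
times to each of the inequalities $\low\le\br^*$ and $\br^*\le\kappa(S)\low$.
\end{IEEEproof}

\section{Determining the Solution by Successive Linearization}
\label{sec:newton}

We now let the matrix change. Starting from $\br^1$, define $\br^{k+1}$ as the
solution of
\begin{equation}
\label{eq:newton}
\br=\bs h^{\br^k}(\br),\qquad k=1,2,\dots
\end{equation}
This is Newton's method, started from the tangent of $\bs f$ at infinity. The
vector $\br^k$ is the result of $k$ linear systems. We measure its quality by
\[
\lambda_k=\max_{i\in\CN}\frac{\rho_i^k}{\rho_i^*},\qquad
\eta_k=1-\frac1{\lambda_k}.
\]
The analysis of one step is given in the next lemma.

\begin{lemma}
\label{theo:step}
Let $\bs x\ge\bs0$ satisfy $\bs f(\bs x)\le\bs x$. Then
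$\br=\bs h^{\bs x}(\br)$ has a unique solution $\bs x^+$, and
$\bs f(\bs x^+)\le\bs x^+$ and $\br^*\le\bs x^+\le\bs x$. If
$\bs x\le\lambda\br^*$, then $\bs x^+\le G(\lambda)\br^*$. In addition,
$\bs x^+\le R\br^*$ for $R=\max_jp(u_j(\bs x))/p(u_j(\br^*))$.
\end{lemma}

\begin{IEEEproof}
By Lemma~\ref{theo:comparison}, $\br^*$ exists and $\br^*\le\bs x$. Write
$u_j=u_j(\bs x)$, $v_j=u_j(\br^*)$, and $\bs A=\bs f'(\bs x)$. The matrix
$\bs A$ is non-negative, and $\bs A\br=W[\phi'(u_j)(u_j(\br)-c_j)]$ for every
$\br$. Hence $\bs h^{\bs x}(\br)=\bs A\br+\bs q$, where
\begin{equation}
\label{eq:q}
\bs q=\bs f(\bs x)-\bs A\bs x=W[\,p(u_j)+c_j\phi'(u_j)\,]>\bs0 .
\end{equation}
From $\bs A\bs x+\bs q=\bs f(\bs x)\le\bs x$, we get $r(\bs A)<1$ and
$\bs0<\bs x^+=(\bs I-\bs A)^{-1}\bs q\le\bs x$. Concavity gives
$\bs f(\bs x^+)\le\bs h^{\bs x}(\bs x^+)=\bs x^+$, and therefore
$\br^*\le\bs x^+$.

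The true solution satisfies a linear system with the same matrix,
\begin{equation}
\label{eq:qstar}
(\bs I-\bs A)\br^*=\bs f(\br^*)-\bs A\br^*
=W[\,\phi(v_j)-v_j\phi'(u_j)+c_j\phi'(u_j)\,].
\end{equation}
If $\bs x\le\lambda\br^*$, then $v_j\le u_j\le\lambda v_j$. We compare
\eqref{eq:q} and \eqref{eq:qstar} pixel by pixel, using
Lemma~\ref{theo:tangent}. Since $G(\lambda)\ge1$ and $R\ge1$, the right-hand
side of \eqref{eq:qstar} is at least $\bs q/G(\lambda)$, and also at least
$\bs q/R$. Multiplication by the non-negative matrix $(\bs I-\bs A)^{-1}$ gives
the last two claims.
\end{IEEEproof}

We can now prove the main result.

\begin{theorem}
\label{theo:main}
Suppose that \eqref{eq:rho} is feasible. Then all the systems \eqref{eq:newton}
are feasible, $\br^1\ge\br^2\ge\dots\ge\br^*$, and for every $k\ge1$,
\begin{equation}
\label{eq:recursion}
\eta_{k+1}\le\eta_k^2,\qquad \lambda_{k+1}\le1+\tfrac12\ln\lambda_k .
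\end{equation}
Let $\Gamma\ge2$ be any upper bound on the SINR values $\gamma_j(\br^*)$, for
example $\max\{2,S\}$, and let $0<\eps\le1/2$. Then
\begin{equation}
\label{eq:enclosure}
(1-\eps)\,\br^k\le\br^*\le\br^k\qquad\text{for all }k\ge k(\Gamma,\eps).
\end{equation}
\end{theorem}

\begin{IEEEproof}
Since $\bs f(\br^1)\le\br^1$, Lemma~\ref{theo:step} applies at every step. It
gives feasibility, monotonicity, and $\lambda_{k+1}\le G(\lambda_k)$, which is
\eqref{eq:recursion}.

Put $\lambda_0=1+\Gamma$. By \eqref{eq:start}, the second inequality in
\eqref{eq:recursion} also holds for $k=0$. Let $k_0=\ln^*\Gamma\ge1$, let
$t_0=\Gamma$, and let $t_{k+1}=\ln t_k$ for $k<k_0$. For $t\ge1$, we have
$\frac12\ln(1+t)\le\max\{\ln t,1\}$, because $1+t\le t^2$ for $t\ge2$ and
$\frac12\ln3<1$. Induction therefore gives $\lambda_k\le1+\max\{t_k,1\}$ for
$0\le k\le k_0$. In particular, $\lambda_{k_0}\le2$, that is,
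$\eta_{k_0}\le1/2$. The first inequality in \eqref{eq:recursion} now gives
$\eta_{k_0+l}\le2^{-2^l}$ for all $l\ge0$. This is at most $\eps$ when
$l\ge\log_2\log_2(1/\eps)$.
\end{IEEEproof}

By \eqref{eq:recursion}, the largest relative error is squared in every step,
from the first step on and with constant one. This also yields a lower bound on
$\br^*$ that requires no knowledge of $\Gamma$ and can serve as a stopping rule.

\begin{corollary}
\label{theo:stop}
Let $\Delta_k=\max_i\rho_i^k/\rho_i^{k+1}-1$. Then
$(1-\Delta_k^2)\,\br^{k+1}\le\br^*\le\br^{k+1}$.
\end{corollary}

\begin{IEEEproof}
We have
$1/(1-\eta_k)=\lambda_k\le(1+\Delta_k)\lambda_{k+1}\le(1+\Delta_k)/(1-\eta_k^2)$.
Hence $\eta_k\le\Delta_k$, and $\eta_{k+1}\le\Delta_k^2$.
\end{IEEEproof}

There is also a bound that depends on none of the numerical data of the network.

\begin{corollary}
\label{theo:pixels}
The enclosure in \eqref{eq:enclosure} holds for all
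$k\ge m+2+\lceil\log_2\log_2(1/\eps)\rceil$, whatever the SINR values are.
\end{corollary}

\begin{IEEEproof}
Let $R_{jk}=p(u_j(\br^k))/p(u_j^*)$ and $R_k=\max_jR_{jk}$. Each $R_{jk}$ is
non-increasing in $k$, and $\lambda_{k+1}\le R_k$ by Lemma~\ref{theo:step}.
Suppose that $R_k>2$, and let pixel $j$ attain the maximum. Then
$p(u_j^*)\le1/(2R_k)$ and $u_j(\br^{k+1})\le R_ku_j^*$.
Lemma~\ref{theo:phi}(c) gives
\[
1-\frac1{R_{j,k+1}}\le p(u_j^*)\ln R_k\le\frac{\ln R_k}{2R_k}\le\frac12 .
\]
Thus every step with $R_k>2$ reduces the number of pixels whose ratio exceeds
$2$. It follows that $R_{m+1}\le2$ and $\eta_{m+2}\le1/2$. We conclude by
\eqref{eq:recursion}.
\end{IEEEproof}

Forming one system takes $\mathcal O(mn)$ arithmetic operations and $m$
logarithms, and Gaussian elimination solves it in $\mathcal O(n^3)$ operations.
In exact arithmetic, the total work is therefore
$\mathcal O((mn+n^3)\,k(\Gamma,\eps))$, however close $r(\bs H)$ is to one.

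\section{Optimality of the Number of Linear Systems}
\label{sec:optimal}

It is natural to ask whether a better choice of linearization points, or a
better use of past linearizations, could remove the term $\ln^*\Gamma$ or reduce
the coefficient of $\log_2\log_2(1/\eps)$. We show that neither is possible.

A \emph{first-order method} is a deterministic procedure that is given $n$,
$\Gamma$, $\eps$, and the coefficients of $\bs h^0$ and $\bs h^\infty$. It may
then request \emph{evaluations}. In an evaluation, it chooses any point
$\bs x\in\mathbb R_+^n$, based on all that it has seen, and receives
$\bs f(\bs x)$ and $\bs f'(\bs x)$. Its computations between evaluations are
unrestricted. The vector $\br^k$ is obtained by such a method with $k-1$
evaluations.

The lower bound holds for a task that is easier than approximating $\br^*$. A
\emph{capacity test with margin $\eps$} must accept a feasible network if
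$\max_i\rho_i^*\le1-\eps$, and reject it if $\max_i\rho_i^*>1$. In the remaining
cases, either answer is allowed. Any vector $\bs z$ with
$(1-\eps)\bs z\le\br^*\le\bs z$ provides such a test, by accepting exactly when
$\bs z\le\one$.

The idea of the proof is to split a pixel into two pixels whose coupling vectors
have the original vector as their weighted average. If both new pixels see the
original interference at all points evaluated so far, then the split is
invisible to the method. At the true load vector they see different
interference, and the load of the cell drops by concavity. This uncertainty is
passed on through successive layers of cells, and each evaluation resolves only
one layer.

We start with the choice of the split. The argument is the familiar one that a
vertex has few fractional coordinates, as used for example in \cite{BeFi81}. For
$\bs s\in[0,1]^N$, let $D(\bs s)=\frac1N\sum_{r=1}^Ns_r(1-s_r)$.

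\begin{lemma}
\label{theo:vertex}
For any $\theta\in(0,1)$, $\ell\ge0$, and
$\bs z^1,\dots,\bs z^\ell\in\mathbb R^N$, there is $\bs s\in[0,1]^N$ such that
$D(\bs s)\le(\ell+1)/(4N)$ and $\bs s^\top\bs z=\theta\,\one^\top\bs z$ for all
$\bs z\in\{\one,\bs z^1,\dots,\bs z^\ell\}$.
\end{lemma}

\begin{IEEEproof}
The $\ell+1$ equations define a polytope in $[0,1]^N$. It contains $\theta\one$,
so it has a vertex. At most $\ell+1$ coordinates of a vertex lie strictly
between $0$ and $1$, and each contributes at most $1/(4N)$ to $D(\bs s)$.
\end{IEEEproof}

Given $\bs s\in[0,1]^N$ with $\one^\top\bs s=\theta N$, define
\begin{equation}
\label{eq:b}
\bar{\bs b}=\frac{\one}{N},\qquad
\bs b^+=\frac{\bs s}{\theta N},\qquad
\bs b^-=\frac{\one-\bs s}{(1-\theta)N}.
\end{equation}
These vectors are non-negative, and
$\theta\bs b^++(1-\theta)\bs b^-=\bar{\bs b}$. Their inner products with $\bs z$
are all equal whenever $\bs s^\top\bs z=\theta\,\one^\top\bs z$. The next lemma
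gives the effect of the split in two regimes, which correspond to the two
inequalities in \eqref{eq:recursion}.

\begin{lemma}
\label{theo:gap}
Let $\Gamma\ge2$ and $c=1/\Gamma$. Let $\delta$, $\theta$, and $\delta'$ be of
one of the following two forms.
\begin{enumerate}
\item[(A)] $\delta=1-1/\Lambda$, $\theta=1/\ln\Lambda$, and
$\delta'=1-1/\sqrt{\ln\Lambda}$, where $e^{1024}\le\Lambda\le\Gamma$.
\item[(B)] $0<\delta\le1/2$, $\theta=1/2$, and $\delta'=2^{-14}\delta^2$.
\end{enumerate}
Let $\bs s\in[0,1]^N$ satisfy $\one^\top\bs s=\theta N$ and
$D(\bs s)\le1/(16\Gamma)$. Put $\bs y=(1-\delta)\one+\delta\bs s$,
$\bar u=\bar{\bs b}^\top\bs y+c$, and $u^\pm=(\bs b^\pm)^\top\bs y+c$. Then
$\bar u=c+1-\delta+\delta\theta$, and
\begin{equation}
\label{eq:gap}
\theta\phi(u^+)+(1-\theta)\phi(u^-)\le(1-\delta')\,\phi(\bar u).
\end{equation}
\end{lemma}

\begin{IEEEproof}
Write $D=D(\bs s)$. From $(\one-\bs s)^\top\bs s=ND$ and
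$\bs s^\top\bs s=N(\theta-D)$, we obtain
\[
\bar u=c+1-\delta+\delta\theta,\qquad
u^+=c+1-\frac{\delta D}{\theta},\qquad
u^-=c+1-\delta+\frac{\delta D}{1-\theta}.
\]
Since $\bs y\le\one$, all three numbers lie in $(0,2]$, where $\phi\le5/2$.

In case (A), let $X=\ln\Lambda\ge1024$. We have $\bar u\ge\theta$, so
$\phi(\bar u)\ge1/\ln(1+X)$. We also have $u^-\le3/\Lambda$, so
$\phi(u^-)\le1/\ln(\Lambda/3)\le2/X$. The left-hand side of \eqref{eq:gap} is
thus at most $4.5/X$. It remains to check that $4.5\ln(1+X)\le\sqrt X$. This
holds at $X=1024$, where the left-hand side is below $31.2$. It continues to
hold for larger $X$, because $\sqrt X/\ln(1+X)$ is increasing when
$\ln(1+X)\ge2$.

In case (B), we have $u^\pm=\bar u\pm\zeta$ with
$\zeta=\delta(\frac12-2D)\ge\delta/4$. By Lemma~\ref{theo:phi}(a),
\[
\phi(\bar u)-\frac{\phi(u^+)+\phi(u^-)}2\ge\frac{\omega(2)\zeta^2}2
\ge\frac{\delta^2}{3456}\ge\frac{\delta^2}{8640}\,\phi(\bar u)
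\ge2^{-14}\delta^2\phi(\bar u),
\]
as required.
\end{IEEEproof}

\begin{theorem}
\label{theo:optimal}
Let $\Gamma\ge2$ and $0<\eps\le1/8$. Suppose that a first-order method performs
the capacity test with margin $\eps$, using at most $T$ evaluations, on every
feasible network whose SNR values are at most $\Gamma$. Then
\[
T\ge k(\Gamma,\eps)-9 .
\]
This remains true if the method is only required to work on networks in which
all gains are positive and every pixel is served by a cell of largest received
power.
\end{theorem}

\begin{IEEEproof}
We may assume that the method always makes exactly $T$ evaluations. The proof
has five steps.

\emph{Step 1: Parameters.} Let $\Lambda_0=\Gamma$, and let
$\Lambda_{\ell+1}=\sqrt{\ln\Lambda_\ell}$ as long as
$\Lambda_\ell\ge e^{1024}$. Denote by $\ell_0$ the first index with
$\Lambda_{\ell_0}<e^{1024}$. Define
\begin{align*}
\delta_\ell&=1-1/\Lambda_\ell,&\theta_\ell&=1/\ln\Lambda_\ell
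&&\text{for }\ell<\ell_0,\\
\delta_\ell&=2^{14-15\cdot2^{\ell-\ell_0}},&\theta_\ell&=1/2
&&\text{for }\ell\ge\ell_0 .
\end{align*}
Then $\delta_{\ell_0}=1/2$, and $\delta_{\ell+1}=2^{-14}\delta_\ell^2$ for
$\ell\ge\ell_0$. For every $\ell$, Lemma~\ref{theo:gap} applies to
$(\delta_\ell,\theta_\ell)$ with some $\delta'\ge\delta_{\ell+1}$. For
$\ell=\ell_0-1$, this uses $\Lambda_{\ell_0}\ge32$.

Let $t_\ell$ be the $\ell$-fold logarithm of $\Gamma$. We claim that
$\Lambda_\ell\le t_\ell\le\Lambda_\ell^4$ for $\ell\le\ell_0$. This is clear for
$\ell=0$, and if it holds for some $\ell<\ell_0$, then
\[
\Lambda_{\ell+1}\le\ln\Lambda_\ell\le t_{\ell+1}\le4\ln\Lambda_\ell
\le(\ln\Lambda_\ell)^2=\Lambda_{\ell+1}^4 .
\]
Hence $t_{\ell_0}<e^{4096}$. Since $\ln^*(e^{4096})=4$, we obtain
\begin{equation}
\label{eq:l0}
\ell_0\ge\ln^*\Gamma-4 .
\end{equation}

\emph{Step 2: A family of networks.} Let $N=\lceil4\Gamma(T+1)\rceil$. There are
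layers $0,\dots,T$ of $N$ cells each, and a layer $T+1$ with a single cell. Thus
$n=N(T+1)+1$. All pixels have the constant $c=1/\Gamma$. The coupling vector of
a pixel is the sum of a \emph{nominal} vector, specified below, and the vector
with entry $\tau=\eps c/(3n)$ for each cell other than the serving one. The
\emph{nominal loads} are the loads of the network in which $\tau$ is replaced by
zero.

For each $\ell=0,\dots,T$, we will choose $\bs s^\ell\in[0,1]^N$ with
$\one^\top\bs s^\ell=\theta_\ell N$ and $D(\bs s^\ell)\le1/(16\Gamma)$. Put
$\bs y^\ell=(1-\delta_\ell)\one+\delta_\ell\bs s^\ell$. We will arrange that the
nominal loads of layer $\ell$ are $\bs y^\ell/2$. For layer $0$, this is done by
giving cell $r$ one pixel, with nominal vector zero and weight
$y_r^0/(2\phi(c))$.

Let $\bar u_\ell=c+1-\delta_\ell+\delta_\ell\theta_\ell$. Each cell in layer
$\ell+1$ has total weight $w=1/(2\phi(\bar u_\ell))$ if $\ell<T$, and
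$w=(1+\eps)/\phi(\bar u_T)$ if $\ell=T$. The cell has its own parameter
$\mu\in[0,1]$, and three pixels with weights
\[
(1-\mu)w,\qquad\mu\theta_\ell w,\qquad\mu(1-\theta_\ell)w .
\]
Pixels of weight zero are omitted. The nominal vectors of these pixels are
supported on layer $\ell$, where they equal $2\bar{\bs b}$, $2\bs b^+$, and
$2\bs b^-$, as defined by \eqref{eq:b} for $\bs s^\ell$ and $\theta_\ell$. We
call the cell \emph{unsplit} if $\mu=0$. An unsplit cell does not depend on
$\bs s^\ell$. All nominal entries are at most $2/(\theta_\ell N)\le1/2$. Hence
$0<b_{jk}\le1$ for every non-serving cell $k$, and the networks have the two
additional properties in the theorem.

Suppose that layer $\ell$ has nominal loads $\bs y^\ell/2$. Then the nominal
load of a cell in layer $\ell+1$ is an affine function of its parameter $\mu$.
It equals $w\phi(\bar u_\ell)$ at $\mu=0$. By Lemma~\ref{theo:gap}, it is at
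most $(1-\delta_{\ell+1})w\phi(\bar u_\ell)$ at $\mu=1$. For $\ell<T$, every
value in $[(1-\delta_{\ell+1})/2,\,1/2]$ is therefore attained. Thus, for any
$\bs s^{\ell+1}$, the parameters in layer $\ell+1$ can be set to produce the
nominal loads $\bs y^{\ell+1}/2$.

Two further properties hold for any cell $i$ in layer $\ell+1$. First, the total
weight and the weighted sum of the coupling vectors do not depend on $\mu$ or
$\bs s^\ell$. Hence neither do $h_i^0$ and $h_i^\infty$. Second, let $\bs x$ be
a point whose restriction $\bs z$ to layer $\ell$ satisfies
\begin{equation}
\label{eq:balanced}
(\bs s^\ell)^\top\bs z=\theta_\ell\,\one^\top\bs z .
\end{equation}
Then all pixels of the cell have the same value $u_j(\bs x)$. Hence
$f_i(\bs x)$ and the gradient of $f_i$ at $\bs x$ are those of the unsplit cell,
for every $\mu$.

\emph{Step 3: The adversary.} Choose $\bs s^0$ by Lemma~\ref{theo:vertex} with
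$\ell=0$. This fixes layer $0$, and hence $\bs h^0$ and $\bs h^\infty$, which
are given to the method. For $\ell=1,\dots,T$, proceed as follows when the
method submits its $\ell$th point $\bs x^\ell$. Choose $\bs s^\ell$ by
Lemma~\ref{theo:vertex}, so that \eqref{eq:balanced} holds for the restrictions
of $\bs x^1,\dots,\bs x^\ell$ to layer $\ell$. The choice of $N$ ensures that
$D(\bs s^\ell)\le1/(16\Gamma)$. Fix the parameters of layer $\ell$ to produce
the nominal loads $\bs y^\ell/2$. Then answer the evaluation for the network in
which layers $0,\dots,\ell$ are as fixed and all later cells are unsplit.

For $1\le\ell\le T+1$, a cell in layer $\ell$ is treated as unsplit in the
answers at $\bs x^1,\dots,\bs x^{\ell-1}$ only. The vector $\bs s^{\ell-1}$ was
chosen to satisfy \eqref{eq:balanced} at all these points. Hence every answer is
correct for the final network, whatever the parameter of the cell in layer $T+1$
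is. Let Network~0 and Network~1 be the final networks in which this parameter is
$0$ and $1$, respectively. The method makes the same decision on both.

\emph{Step 4: The true loads.} In either network, let $\tilde{\br}$ be the
vector of nominal loads, and let $\tilde{\bs f}$ and $\tilde u_j$ denote the
functions with $\tau$ replaced by zero. Put $\lambda=1+\eps$. All elements of
$\tilde{\br}$ are at most $\lambda$, and $\tau n\lambda^2\le\eps c$. Therefore
\[
u_j(\lambda\tilde{\br})\le\lambda\big(\tilde u_j(\tilde{\br})-c\big)+c
+\tau n\lambda^2\le\lambda\,\tilde u_j(\tilde{\br}).
\]
By Lemma~\ref{theo:phi}(d),
$\bs f(\lambda\tilde{\br})\le\lambda\tilde{\bs f}(\tilde{\br})
=\lambda\tilde{\br}$. Thus the network is feasible, and
$\br^*\le\lambda\tilde{\br}$. Moreover,
$\tilde{\bs f}(\br^*)\le\bs f(\br^*)=\br^*$, so Lemma~\ref{theo:comparison},
applied to $\tilde{\bs f}$, gives $\tilde{\br}\le\br^*$.

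\emph{Step 5: Counting.} In Network~0, the last cell has load at least $1+\eps$,
so the method must reject. Suppose that $\delta_{T+1}\ge4\eps$. Then the last
cell of Network~1 has load at most $(1+\eps)^2(1-4\eps)\le1-\eps$, and all other
cells have load at most $(1+\eps)/2\le1-\eps$. The method would have to accept
Network~1, which is a contradiction.

Hence $\delta_{T+1}<4\eps\le1/2$. Since $\delta_\ell\ge1/2$ for
$\ell\le\ell_0$, we have $T+1=\ell_0+l$ for some $l\ge1$, and
$2^{14-15\cdot2^l}<4\eps$. This implies $2^{l+4}>\log_2(1/\eps)$, and therefore
$l\ge\lceil\log_2\log_2(1/\eps)\rceil-4$. Together with \eqref{eq:l0}, we get
$T=\ell_0+l-1\ge k(\Gamma,\eps)-9$.
\end{IEEEproof}

Theorems~\ref{theo:main} and~\ref{theo:optimal} together determine the
complexity of the problem up to an additive constant.

\begin{corollary}
\label{theo:complexity}
Let $\Gamma\ge2$ and $0<\eps\le1/8$, and consider the feasible networks with SNR
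values at most $\Gamma$. Both for the capacity test with margin $\eps$ and for
finding $\bs z$ with $(1-\eps)\bs z\le\br^*\le\bs z$, the smallest worst-case
number of evaluations of a first-order method lies between $k(\Gamma,\eps)-9$
and $k(\Gamma,\eps)-1$.
\end{corollary}

\section{Numerical Results}
\label{sec:numerical}

Table~\ref{tab:bounds} evaluates the guarantees for two limits on the SNR. The
entries are not simulation results. They are obtained from
$\lambda_1\le\kappa(S)$ and the recursion \eqref{eq:recursion}, rounded upward,
and they hold for every feasible network within the stated limit.

\begin{table}[!ht]
\caption{Guaranteed relative error $\eta_k$ after $k$ linear systems}
\label{tab:bounds}
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
Largest SNR & $k=1$ & $k=2$ & $k=3$ & $k=4$ & $k=5$ & $k=6$ & $k=7$\\
\hline
30 dB & 0.72 & 0.39 & 0.15 & 0.022 & $4.7\cdot10^{-4}$ & $2.2\cdot10^{-7}$
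& $4.7\cdot10^{-14}$\\
60 dB & 0.86 & 0.50 & 0.25 & 0.059 & $3.5\cdot10^{-3}$ & $1.2\cdot10^{-5}$
& $1.4\cdot10^{-10}$\\
\hline
\end{tabular}
\end{table}

Up to 60~dB, five linear systems thus give every load to within $0.35\%$, and
seven give a relative error below $10^{-9}$. For comparison, the factor
$r(\bs H)^k$ that limits the plain iteration \cite{CaSt18} needs more than 2000
steps to reach $10^{-9}$ when $r(\bs H)=0.99$. If only one matrix is to be
factorized, Theorem~\ref{theo:contraction} shows that four applications of
$\bs F$ bring the lower bound of \cite{SiYu12} to within $1\%$ of the true load,
again for all feasible networks up to 60~dB.

\section{Conclusions}
\label{sec:conclusion}

We have strengthened the linear characterization of load coupling in
\cite{SiYu12} from the existence of the solution to its value. The original
linear system determines the loads up to the sharp factor $\kappa(S)$, and
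$\ln^*\Gamma+\lceil\log_2\log_2(1/\eps)\rceil$ linear systems determine them to
relative accuracy $\eps$, uniformly up to the feasibility boundary. No
deterministic first-order method improves on this by more than eight
evaluations in the worst case.

The networks in the proof of optimality grow with $\Gamma$ and $1/\eps$, so we
make no optimality claim for a fixed number of cells. The lower bound also does
not cover randomized methods, or methods that use the individual pixel data in
other ways than through $\bs f$, its Jacobian, $\bs h^0$, and $\bs h^\infty$.

\end{document}
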